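\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.7cm,right=2.7cm,top=2.55cm,bottom=2.55cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title[The sharp range of global compactness]{The sharp range of global compactness\\ for quasi-linear elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact range of exponents in which the bounded Palais--Smale sequences of a class of quasi-linear functionals on exterior domains split into finitely many solutions. We do so with and without a sign condition, at both subcritical and critical growth. In particular, we answer a question of Mercuri and Squassina.
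\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega$ be a smooth exterior domain of $\R^N$, or the whole space, and let $1<m\le p<N$. We study how compactness is lost along the Palais--Smale sequences associated with
\begin{equation}\label{eq}
-\dvg(A_\xi(u,Du))+A_s(u,Du)+V(x)|u|^{p-2}u=g(u)\quad\text{in $\Omega$},
\end{equation}
where $A(s,\xi)$ is comparable to $\Phi(\xi):=|\xi|^p+|\xi|^m$. The energy space $X(\Omega)=W^{1,p}_0(\Omega)\cap D^{1,m}_0(\Omega)$ is the completion of $\D(\Omega)=C_c^\infty(\Omega)$ for the norm $\|u\|=\|u\|_{W^{1,p}}+\|Du\|_{L^m}$. Its elements are extended by zero to $\R^N$. The potential satisfies
$$
V\in L^\infty(\Omega),\qquad V\ge V_0>0,\qquad V(x)\to V_\infty\ \text{ as }|x|\to\infty,
$$
so the problem at infinity is
\begin{equation}\label{eqlim}
-\dvg(A_\xi(u,Du))+A_s(u,Du)+V_\infty|u|^{p-2}u=g(u)\quad\text{in $\R^N$}.
\end{equation}
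The model to keep in mind is
\begin{equation}\label{model}
A(s,\xi)=\frac{|\xi|^p}{p}+a(s)\frac{|\xi|^m}{m},\qquad a\in C^1(\R),\quad a,a'\in L^\infty(\R),\quad \inf a>0 .
\end{equation}

Global compactness theorems go back to Struwe \cite{St} and to Benci and Cerami \cite{BC}. For the critical $p$-Laplacian we refer to Mercuri and Willem \cite{MW}, and to \cite{Ch,ACG,Me} for recent weighted, anisotropic and sign-changing versions. In those papers the principal part does not depend on $u$. Coefficients depending on $u$ are treated in \cite{CG,Sq}, where the operator at infinity is the Laplacian or the $p$-Laplacian, and in \cite{AG}, which concerns existence at critical growth.

The closest result to ours is due to Mercuri and Squassina \cite{MS}. They take $A=L(\xi)+M(s,\xi)$, with $L$ of growth $p$, $M$ of growth $m$ and $g$ of subcritical power growth. They assume bounds on the second derivatives, the sign condition $sM_s\ge0$, and
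$$
p-1\le m<m_*,\qquad\text{where}\quad m_*:=p-1+\frac pN .
$$
In \cite[Remark 1.4]{MS} they ask what happens when $L=0$ and $m=p$. In that case $A_s(u,Du)$ is only integrable, and their splitting of the equation is not available.

We show that, at subcritical growth, either one of the sign condition and the bound $m<m_*$ is enough. We also reach the endpoint $m=m_*$ and critical growth, and we show by counterexamples that the resulting ranges cannot be enlarged.

\vskip3pt
Throughout the paper, $A\in C^1(\R\times\R^N)$ is strictly convex in $\xi$ and, for some $\nu,C>0$,
\begin{equation}\label{A}
\nu\Phi(\xi)\le A(s,\xi)\le C\Phi(\xi),\qquad |A_s(s,\xi)|\le C\Phi(\xi).
\end{equation}
The function $g$ is continuous and, with $p^*=Np/(N-p)$,
\begin{equation}\label{g}
\lim_{s\to0}\frac{g(s)}{|s|^{p-1}}=0,\qquad \lim_{|s|\to\infty}\frac{g(s)}{|s|^{p^*-2}s}=\kappa\in[0,\infty).
\end{equation}
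Setting $G(s)=\int_0^sg$, we define
$$
\phi(u):=\int_\Omega A(u,Du)+V(x)\frac{|u|^p}{p}-G(u),\qquad u\in X(\Omega).
$$
The functional $\phi_\infty$ on $X(\R^N)$ is defined in the same way, with $V_\infty$ in place of $V$. These functionals need not be $C^1$, but
$$
\phi'(u)v:=\int_\Omega A_\xi(u,Du)\cdot Dv+A_s(u,Du)v+V(x)|u|^{p-2}uv-g(u)v
$$
makes sense for $v\in X(\Omega)\cap L^\infty$. We call $u$ a weak solution if $\phi'(u)v=0$ for all $v\in\D(\Omega)$. Following Canino and Degiovanni \cite{CD}, we call $(u_n)$ a \emph{Palais--Smale sequence at level $c$} if
\begin{equation}\label{PS}
\phi(u_n)\to c,\qquad |\phi'(u_n)v|\le o(1)\|v\|\quad\text{for all $v\in\D(\Omega)$},
\end{equation}
where $o(1)$ does not depend on $v$. When $\phi$ is $C^1$ this is the usual notion.

Our first result needs no relation between $m$ and $p$ other than $m\le p$.

\begin{theorem}\label{main}
Let $\kappa=0$. Assume that there are $\nu_1,R>0$ and a function $\omega\ge0$, with $\omega(s)\to0$ as $|s|\to\infty$, such that
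\begin{equation}\label{S}
A_\xi(s,\xi)\cdot\xi+sA_s(s,\xi)\ge\nu_1|\xi|^p-\omega(s)|s|^{p^*}\qquad\text{for $|s|\ge R$, $\xi\in\R^N$}.
\end{equation}
Let $(u_n)\subset X(\Omega)$ be a bounded Palais--Smale sequence at level $c$. Along a subsequence, one can find a weak solution $v_0\in X(\Omega)$ of \eqref{eq}, an integer $k\ge0$, nontrivial weak solutions $v_1,\dots,v_k\in X(\R^N)$ of \eqref{eqlim}, and points $y_n^i$ with $|y_n^i|\to\infty$ and $|y_n^i-y_n^j|\to\infty$ for $i\ne j$, such that
$$
\Big\|u_n-v_0-\sum_{i=1}^kv_i(\cdot-y_n^i)\Big\|\to0,\qquad c=\phi(v_0)+\sum_{i=1}^k\phi_\infty(v_i).
$$
Moreover, each of $\int|u_n|^p$, $\int|Du_n|^p$, $\int|Du_n|^m$ converges to the sum of the corresponding integrals of $v_0,\dots,v_k$.
\end{theorem}

\begin{remark}\label{rem}
Each of the following conditions implies \eqref{S}:
\begin{itemize}
\item[(1)] $sA_s(s,\xi)\ge0$ for large $|s|$;
\item[(2)] $|A_s(s,\xi)|\le C|\xi|^m$ and $m<m_*$.
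\end{itemize}
For (1), use $A_\xi\cdot\xi\ge\nu|\xi|^p$. For (2), use also $C|s||\xi|^m\le\frac\nu2|\xi|^p+C'|s|^{p/(p-m)}$ and $p/(p-m)<p^*$. Theorems 1.1 and 1.2 of \cite{MS} assume both conditions. Case (1) with $m=p$ answers the question in \cite[Remark 1.4]{MS}. Conditions like \eqref{S}, with $\omega=0$, appear in \cite{CP}.
\end{remark}

To treat critical growth we need dilations as well. A \emph{frame} is a sequence $(y_n,\eps_n)\in\R^N\times(0,\infty)$. It acts on $D^{1,p}(\R^N)$ by the isometries
$$
T_nv:=\eps_n^{-\frac{N-p}{p}}\,v\Big(\frac{\cdot-y_n}{\eps_n}\Big).
$$
Two frames are \emph{orthogonal} if $\eps_n/\eps_n'+\eps_n'/\eps_n+|y_n-y_n'|/\eps_n\to\infty$. We assume that, for a strictly convex $F\in C^1(\R^N)$ and every $\xi$,
\begin{equation}\label{F}
t^{-p}A(s,t\xi)\to F(\xi)\quad\text{as $t\to\infty$, uniformly in $s\in\R$}.
\end{equation}
We also assume one of the following two conditions:
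\begin{align}
&|A_s(s,\xi)|\le C(1+|\xi|^q)\quad\text{for some $0\le q<m_*$};\label{Ha}\\
&m_*>1\quad\text{and}\quad|A_s(s,\xi)-A_s(s,\eta)|\le C(1+|\xi|+|\eta|)^{m_*-1}|\xi-\eta|.\label{Hb}
\end{align}
Condition \eqref{Hb} follows from the bound $|M_{s\xi}|\le C|\xi|^{m-1}$ of \cite{MS} whenever $m\le m_*$. The new limit problem is
\begin{equation}\label{bub}
-\dvg(F_\xi(Dv))=\kappa|v|^{p^*-2}v\quad\text{in $H$},\qquad v\in D_0^{1,p}(H),
\end{equation}
where $H$ is $\R^N$ or an open half-space. Its energy is $I(v):=\int F(Dv)-\frac{\kappa}{p^*}|v|^{p^*}$.

\begin{theorem}\label{main2}
Let $\kappa\ge0$, and assume \eqref{F} and either \eqref{Ha} or \eqref{Hb}. Let $(u_n)\subset X(\Omega)$ be a bounded Palais--Smale sequence at level $c$. Along a subsequence, one can find $k,l\ge0$, pairwise orthogonal frames $(y_n^i,\eps_n^i)$ and functions $v_i$, $0\le i\le k+l$, such that:
\begin{itemize}
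\item $(y_n^0,\eps_n^0)=(0,1)$, and $v_0\in X(\Omega)$ solves \eqref{eq};
\item for $1\le i\le k$, $\eps_n^i=1$ and $v_i\in X(\R^N)\setminus\{0\}$ solves \eqref{eqlim};
\item for $i>k$, $\eps_n^i\to0$ and $v_i\neq0$ solves \eqref{bub};
\end{itemize}
and
\begin{gather*}
\Big\|D\Big(u_n-\sum_{i=0}^{k+l}T_n^iv_i\Big)\Big\|_{L^p}\to0,\qquad \int|Du_n|^p\to\sum_{i=0}^{k+l}\int|Dv_i|^p,\\
c=\phi(v_0)+\sum_{i=1}^k\phi_\infty(v_i)+\sum_{i=k+1}^{k+l}I(v_i).
\end{gather*}
Moreover $u_n-\sum_{i=0}^kT_n^iv_i$ tends to zero in $L^p$ and, if $m<p$, its gradient tends to zero in $L^m$. If $\kappa=0$, then $l=0$ and the conclusion of Theorem~\ref{main} holds.
\end{theorem}

No sign condition is imposed here, either on $A_s$ or on $u_n$.

We now turn to sharpness, for the model \eqref{model}. If $m=p$, we assume in the next two statements that $a(s)\to a_\infty$ as $|s|\to\infty$. If $m<p$, we set $a_\infty:=0$. Let
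$$
d:=1+a_\infty,\qquad F(\xi):=\frac dp|\xi|^p,\qquad \gamma:=\frac{N(m-m_*)}{N-p},\qquad \ell:=\liminf_{|s|\to\infty}|s|^{\gamma-1}s\,a'(s),
$$
and let $S$ be the best constant in $S\|v\|_{L^{p^*}}^p\le\|Dv\|_{L^p}^p$.

\begin{theorem}\label{sharp}
Let $A$ be as in \eqref{model}, with $m_*<m\le p$.
\begin{itemize}
\item[(i)] Let $\kappa=0$ and $\ell=-\infty$. At every level $c>0$ there is a bounded Palais--Smale sequence no subsequence of which decomposes as in Theorem~\ref{main}.
\item[(ii)] Let $\kappa>0$ and let $a$ be nonconstant. At every level $c>\frac1N(dS)^{N/p}\kappa^{1-N/p}$ there is a bounded Palais--Smale sequence no subsequence of which decomposes as in Theorem~\ref{main2}.
\end{itemize}
\end{theorem}

For instance, $a(s)=2+\sin s/\log(e+s^2)$ has $\ell=-\infty$ for every $m\in(m_*,p]$. Part (ii) applies to $a(s)=2-e^{-s^2}$, which satisfies the sign condition.

Let us say that \emph{global compactness holds} if every bounded Palais--Smale sequence decomposes as in Theorem~\ref{main} when $\kappa=0$, or as in Theorem~\ref{main2} when $\kappa>0$.

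\begin{corollary}\label{cor}
Let $A$ be as in \eqref{model}, with $1<m\le p<N$.
\begin{itemize}
\item[(i)] If $m\le m_*$, global compactness holds for every $a$ and every $\kappa\ge0$.
\item[(ii)] If $m>m_*$ and $\kappa=0$, it holds when $\ell\ge0$, in particular under the sign condition, and it fails when $\ell=-\infty$.
\item[(iii)] If $m>m_*$ and $\kappa>0$, it holds if and only if $a$ is constant.
\end{itemize}
\end{corollary}

\begin{remark}
The range of $m$ is thus determined in every case. We do not classify the individual coefficients with $-\infty<\ell<0$ in (ii). Nor do we discuss whether \eqref{bub} has nontrivial solutions in a half-space; see \cite{MW,Me} for this question.
\end{remark}

\begin{remark}
The sequences in Theorem~\ref{sharp} consist of compactly supported Lipschitz functions, and $\phi$ is Fr\'echet differentiable at any such function $u$. Indeed, the first order Taylor remainder of $A$ in the direction $v$ is at most $C\Phi(Dv)$ outside $\supp u$. On $\supp u$ it is at most $\theta(|v|+|Dv|)+C_\theta(|v|^p+|Dv|^p)$, for any $\theta>0$. So the counterexamples remain valid if Palais--Smale sequences are defined through the weak slope \cite{CD}.
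\end{remark}

Unlike \cite{MS}, we never show that $u_n-v_0$ is again a Palais--Smale sequence. We extract all the profiles from $(u_n)$ itself, as is done in a linear setting in \cite{PP}, and only then test the original equation with a function of the remainder.

\section{Some preliminary facts}

We write $[s]_\theta:=\max\{-\theta,\min\{s,\theta\}\}$ and $\E(u):=\Phi(Du)+|u|^p+|u|^{p^*}$, and we set $V=V_\infty$ outside $\Omega$. Convexity and \eqref{A} give
\begin{equation}\label{basic}
|A_\xi(s,\xi)|\le C(|\xi|^{p-1}+|\xi|^{m-1}),\qquad A_\xi(s,\xi)\cdot\xi\ge\nu\Phi(\xi),\qquad A_s(s,0)=0.
\end{equation}
By \eqref{g}, for every $\theta>0$,
\begin{equation}\label{gtheta}
|g(s)|\le\theta|s|^{p-1}+C_\theta|s|^{p^*-1}.
\end{equation}
Any $v\in X(\Omega)\cap L^\infty$ is the limit in $X(\Omega)$ of a uniformly bounded sequence in $\D(\Omega)$: compose an approximating sequence with a smooth truncation. Hence such $v$ are admissible in \eqref{PS} and in the definition of weak solution.

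The exponential test function in the next lemma is the classical device of Boccardo, Murat and Puel \cite{BMP}.

\begin{lemma}\label{point}
For $r,w\in W^{1,p}_{\rm loc}$, let $u=r+w$ and
$$
Q(r,w):=(|Dw|^{p-1}+|Dw|^{m-1})\min\{|Dr|,|Dw|\}+|w|^{p-1}\min\{|r|,|w|\}.
$$
There are $c_1,K>0$, independent of $r$ and $w$, such that a.e.
\begin{equation}\label{pt1}
A_\xi(u,Du)\cdot Dr+V|u|^{p-2}ur\ge c_1(\Phi(Dr)+|r|^p)-CQ(r,w).
\end{equation}
If $|r|\le t$, then $\psi(s):=\sinh(Ks)$ satisfies, a.e.,
\begin{multline}\label{pt2}
A_\xi(u,Du)\cdot D\psi(r)+A_s(u,Du)\psi(r)+V|u|^{p-2}u\,\psi(r)\\
\ge c_1(\Phi(Dr)+|r|^p)-C_t\big(Q(r,w)+|r|\Phi(Dw)\big).
\end{multline}
Here $V$ may be replaced by any of its translates or by $V_\infty$.
\end{lemma}

\begin{proof}
We claim that, for some $c_0>0$,
\begin{equation}\label{pt0}
A_\xi(s,\xi+\eta)\cdot\xi\ge c_0\Phi(\xi)-C(|\eta|^{p-1}+|\eta|^{m-1})\min\{|\xi|,|\eta|\}.
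\end{equation}
By convexity, the left side is at least $A(s,\xi+\eta)-A(s,\eta)$. This is at least $c_0\Phi(\xi)$ when $|\xi|\ge\Lambda|\eta|$, for a large fixed $\Lambda$. When $|\xi|<\Lambda|\eta|$, both $\Phi(\xi)$ and the modulus of the left side are bounded by a multiple of the last term, by \eqref{basic}. This proves the claim. In the same way,
$$
|r+w|^{p-2}(r+w)r\ge c_0|r|^p-C|w|^{p-1}\min\{|r|,|w|\},
$$
and \eqref{pt1} follows.

Next, $|A_s(u,Du)|\le C_1(\Phi(Dr)+\Phi(Dw))$. With $K=2C_1/c_0$ we have $c_0\psi'-C_1|\psi|\ge c_0K/2$, and $K\le\psi(s)/s\le C_t$ for $|s|\le t$. Multiplying \eqref{pt0} by $\psi'(r)$ and the scalar inequality by $V\psi(r)/r$ gives \eqref{pt2}.
\end{proof}

The following is a version of results of Boccardo, Murat and Dal Maso \cite{BM,DM}. We include the short proof.

\begin{lemma}\label{grad}
Let $B$ be a ball and let $u_n\rightharpoonup u$ in $W^{1,p}(B)$. Let $b_n,b:\R\times\R^N\to\R^N$ be continuous, with $b_n\to b$ locally uniformly and $|b_n(s,\xi)|\le C(1+|\xi|^{p-1})$. Assume that $b_n(s,\cdot)$ is monotone, that $b(s,\cdot)$ is strictly monotone, and that
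$$
\Big|\int_Bb_n(u_n,Du_n)\cdot Dv\Big|\le C\|v\|_{L^\infty}+o(1)\|Dv\|_{L^p}\qquad\text{for all $v\in W_0^{1,p}(B)\cap L^\infty$}.
$$
Then $Du_n\to Du$ in measure on $B$.
\end{lemma}

\begin{proof}
It is enough to find a subsequence converging a.e., so we may assume that $u_n\to u$ a.e. Let
$$
e_n:=(b_n(u_n,Du_n)-b_n(u_n,Du))\cdot(Du_n-Du)\ge0 .
$$
Take $v=\varphi[u_n-u]_\theta$ with $\varphi\in\D(B)$, $0\le\varphi\le1$. We have $b_n(u_n,Du)\to b(u,Du)$ in $L^{p'}$, while $[u_n-u]_\theta\to0$ in $L^p$ and weakly in $W^{1,p}$. Therefore
$$
\limsup_n\int_{\{|u_n-u|<\theta\}}\varphi e_n\le C\theta .
$$
Since $\theta$ and $\varphi$ are arbitrary, $e_n\to0$ in measure, hence a.e.\ along a subsequence. If $|Du_n(x)-Du(x)|\ge\rho>0$ and $\eta$ is the unit vector in the direction of this difference, monotonicity gives
$$
e_n(x)\ge\rho\,(b_n(u_n,Du+\rho\eta)-b_n(u_n,Du))\cdot\eta .
$$
At points where $u_n(x)\to u(x)$, the right side stays away from zero for large $n$, by the strict monotonicity of $b$. So $Du_n\to Du$ a.e.
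\end{proof}

A frame also acts on $L^1(\R^N)$, by the isometries $P_nf:=\eps_n^{-N}f((\cdot-y_n)/\eps_n)$. For two orthogonal frames and $f\in L^1$, we have $P_n^{-1}P_n'f\to0$ locally in measure. This is clear for $f\in C_c(\R^N)$ and follows in general by density. Apply it to $|v|^{p^*}$ and $|Dv|^p$, with $v\in D^{1,p}(\R^N)$. It shows that $T_n^{-1}T_n'v$ and its gradient tend to zero locally in measure, and so $T_n^{-1}T_n'v\rightharpoonup0$.

The next lemma plays the role of the Brezis--Lieb lemma \cite{BL}.

\begin{lemma}\label{split}
Consider finitely many pairwise orthogonal frames. Let $f_n,f^i\in L^1(\R^N)$ be such that $(P_n^i)^{-1}f_n\to f^i$ locally in measure for each $i$.
\begin{itemize}
\item[(i)] If $f_n\ge0$, then $\sum_i\int f^i\le\liminf_n\int f_n$.
\item[(ii)] If $|f_n|\le\sum_iP_n^i\rho^i+h_n$, with $0\le\rho^i\in L^1$ and $h_n\to0$ in $L^1$, then $\int f_n\to\sum_i\int f^i$.
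\end{itemize}
\end{lemma}

\begin{proof}
Let $e_n=f_n-\sum_iP_n^if^i$. Then $(P_n^i)^{-1}e_n\to0$ locally in measure. By dominated convergence, $\int\min\{|e_n|,P_n^i\rho\}\to0$ whenever $0\le\rho\in L^1$. In case (i) we have $e_n^-\le\sum_i\min\{|e_n|,P_n^if^i\}$. In case (ii) we have $|e_n|\le\sum_i\min\{|e_n|,P_n^i(\rho^i+|f^i|)\}+|h_n|$. Both assertions follow.
\end{proof}

Finally, we shall use the following result.

\begin{theorem}[Solimini \cite{So}]\label{soli}
Let $1<p<N$ and let $(r_n)$ be bounded in $D^{1,p}(\R^N)$. If $T_n^{-1}r_n\rightharpoonup0$ for every frame, then $r_n\to0$ in $L^{p^*}(\R^N)$.
\end{theorem}

\section{The limit profiles}

In this section and the next, $(u_n)$ is a bounded Palais--Smale sequence at level $c$.

\subsection{Reduction to uniformly bounded functions}

We first apply De Giorgi's iteration to the limits of the level sets.

\begin{proposition}\label{dg}
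Under the assumptions of Theorem~\ref{main}, there is $t_0>0$ such that
$$
\int_{\{|u_n|>t_0\}}\E(u_n)\to0 .
$$
\end{proposition}

\begin{proof}
Let $t_1\ge R$ be large. For $t\ge t_1$ put $z_n=z_{n,t}:=(|u_n|-t)^+$. We test \eqref{PS} with $v=\operatorname{sgn}(u_n)\min\{z_n,h\}$, which satisfies $\|v\|\le\|u_n\|$.

On $\{t<|u_n|<t+h\}$ we have $v=\vartheta u_n$ with $\vartheta=z_n/|u_n|\in(0,1)$. By \eqref{basic} and \eqref{S},
\begin{align*}
A_\xi\cdot Dv+A_sv&=(1-\vartheta)A_\xi\cdot Du_n+\vartheta(A_\xi\cdot Du_n+u_nA_s)\\
&\ge\min\{\nu,\nu_1\}|Du_n|^p-\omega(u_n)|u_n|^{p^*-1}z_n .
\end{align*}
On $\{|u_n|\ge t+h\}$ we have $Dv=0$ and, by \eqref{S}, $A_sv\ge-C\E(u_n)$. For fixed $n$, the integral of $\E(u_n)$ over this set vanishes as $h\to\infty$. The term with $V$ is nonnegative. Letting $h\to\infty$ and using $\kappa=0$, we get
$$
\|Dz_n\|_{L^p}^p\le\delta\int|u_n|^{p^*-1}z_n+o(1)\le C\delta\int z_n^{p^*}+C\delta t^{p^*-1}\int z_n+o(1),
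$$
where $\delta=\delta(t_1)\to0$ as $t_1\to\infty$.

Since $(u_n)$ is bounded, $\int z_n^{p^*}\le C\|Dz_n\|_{L^p}^p$, and this term can be absorbed when $t_1$ is large. Set
$$
\alpha(t):=\limsup_n|\{|u_n|>t\}|,\qquad e(t):=\limsup_n\|Dz_{n,t}\|_{L^p}.
$$
The H\"older and Sobolev inequalities give, for $t'>t\ge t_1$,
\begin{equation}\label{iter}
e(t)^{p-1}\le C\delta\,t^{p^*-1}\alpha(t)^{1-1/p^*},\qquad (t'-t)^{p^*}\alpha(t')\le Ce(t)^{p^*}.
\end{equation}
Hence the numbers $Y_j:=t_1^{p^*}\alpha((2-2^{-j})t_1)$ satisfy
$$
Y_0\le\sup_n\int|u_n|^{p^*},\qquad Y_{j+1}\le C\delta^{\frac{p^*}{p-1}}\,2^{p^*j}\,Y_j^{\frac{p^*-1}{p-1}},
$$
with $C$ independent of $t_1$. The last exponent exceeds $1$, so $Y_j\to0$ if $\delta$ is small enough. For $t_0=2t_1$ we obtain $\alpha(t_0)=0$, and then $e(t_0)=0$ by \eqref{iter}. The assertion follows from the H\"older and Sobolev inequalities.
\end{proof}

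Let $\bar u_n=[u_n]_{t_0}$. The integrands defining $\phi$ and $\phi'$ at $u_n$ and at $\bar u_n$ differ only on $\{|u_n|>t_0\}$. By Proposition~\ref{dg} and H\"older's inequality,
$$
\|u_n-\bar u_n\|\to0,\qquad\phi(\bar u_n)\to c,\qquad |\phi'(u_n)v-\phi'(\bar u_n)v|\le o(1)(\|v\|+\|v\|_{L^\infty}).
$$
So it is enough to prove Theorem~\ref{main} for $(\bar u_n)$, which we rename $(u_n)$. From now on we are in one of two cases.

\smallskip
\noindent\textbf{Case I} (Theorem~\ref{main}). We have $|u_n|\le t_0$, $\phi(u_n)\to c$, and
$$
|\phi'(u_n)v|\le o(1)(\|v\|+\|v\|_{L^\infty})\qquad\text{for all $v\in X(\Omega)\cap L^\infty$}.
$$

\noindent\textbf{Case II} (Theorem~\ref{main2}). Either of \eqref{Ha}, \eqref{Hb} gives $|A_s|\le C(1+|\xi|^{m_*})$. Since $m_*(p^*)'=p$, this and \eqref{A} yield
\begin{equation}\label{dual}
|A_s(s,\xi)|^{(p^*)'}\le C\Phi(\xi).
\end{equation}
Hence every $v\in X(\Omega)$ is admissible in \eqref{PS}, and every $v\in X(\R^N)$ is admissible in \eqref{eqlim}.

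\subsection{Profiles at unit scale}

\begin{proposition}\label{unit}
Let $y_n\equiv0$ or $|y_n|\to\infty$, and let $U_n:=u_n(\cdot+y_n)\rightharpoonup v$ in $X(\R^N)$. Then $DU_n\to Dv$ locally in measure. If $y_n\equiv0$, then $v\in X(\Omega)$ solves \eqref{eq}. If $|y_n|\to\infty$, then $v$ solves \eqref{eqlim}, and either $v=0$ or $\|Dv\|_{L^p}\ge\rho_0$, with $\rho_0>0$ independent of $(y_n)$.
\end{proposition}

\begin{proof}
Let $O=\Omega$ if $y_n\equiv0$, and $O=\R^N$ otherwise. The lower order terms of the equation are bounded in $L^1_{\rm loc}$. So Lemma~\ref{grad} applies, with $b_n=A_\xi$, on every ball $B\Subset O$. Outside $O$ both gradients vanish a.e. This proves the convergence in measure.

The sequences $A_\xi(U_n,DU_n)$, $|U_n|^{p-2}U_n$ and $g(U_n)$ converge locally in measure and are locally equi-integrable. To pass to the limit in the equation, it remains to treat $A_s(U_n,DU_n)$. In Case II this sequence is also equi-integrable, by \eqref{dual}.

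In Case I, put $r_n=U_n-v$, so that $|r_n|\le2t_0$. Test the translated equation with $\varphi\psi(r_n)$, where $0\le\varphi\in\D(O)$. As $\psi(r_n)\to0$ in $L^p_{\rm loc}$, the terms containing $D\varphi$ or $g$ tend to zero. Then \eqref{pt2} gives
$$
c_1\int\varphi\,\Phi(Dr_n)\le C\int\varphi\big(Q(r_n,v)+|r_n|\Phi(Dv)\big)+o(1).
$$
The right side tends to zero by dominated convergence. Thus $DU_n\to Dv$ in $L^p_{\rm loc}(O)$, and $A_s(U_n,DU_n)\to A_s(v,Dv)$ in $L^1_{\rm loc}(O)$. In both cases $v$ solves the limit equation.

Now let $|y_n|\to\infty$. In Case I, test \eqref{eqlim} with $\psi(v)$ and use \eqref{pt2} with $w=0$, together with $|\psi(v)|\le C|v|$. In Case II, test with $v$ and use $|A_sv|\le\frac\nu2\Phi(Dv)+C|v|^{p^*}$, which follows from \eqref{dual}. In both cases \eqref{gtheta} leads to
$$
\|Dv\|_{L^p}^p\le C\|v\|_{L^{p^*}}^{p^*}\le C\|Dv\|_{L^p}^{p^*},
$$
which gives the lower bound.
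\end{proof}

\subsection{Concentrating profiles}

Given a frame with $\eps_n\to0$, put
$$
\lambda_n:=\eps_n^{-\frac{N-p}p},\qquad \mu_n:=\eps_n^{-\frac Np},\qquad\text{so that}\quad \eps_n^{-N}=\mu_n^p=\lambda_n^{p^*},\quad \lambda_n=\mu_n^{p-m_*}.
$$
For $U_n=T_n^{-1}u_n$, a change of variables gives
\begin{equation}\label{resc}
\phi'(u_n)T_n\varphi=\int b_n(U_n,DU_n)\cdot D\varphi+\big[\beta_n(U_n,DU_n)+\eps_n^pV_n|U_n|^{p-2}U_n-g_n(U_n)\big]\varphi,
\end{equation}
where $V_n=V(y_n+\eps_n\,\cdot)$ and
$$
b_n(t,\xi)=\mu_n^{1-p}A_\xi(\lambda_nt,\mu_n\xi),\quad \beta_n(t,\xi)=\mu_n^{-m_*}A_s(\lambda_nt,\mu_n\xi),\quad g_n(t)=\lambda_n^{1-p^*}g(\lambda_nt).
$$
By \eqref{g}, $g_n(t)\to\kappa|t|^{p^*-2}t$ locally uniformly, and $|g_n(t)|\le C(1+|t|^{p^*-1})$.

\begin{proposition}\label{conc}
Let $\eps_n\to0$ and $U_n=T_n^{-1}u_n\rightharpoonup v\neq0$ in $D^{1,p}(\R^N)$. Then we are in Case II and $\kappa>0$. Along a subsequence, $DU_n\to Dv$ locally in measure and $v$ solves \eqref{bub} for some $H$, each compact subset of which lies in $(\Omega-y_n)/\eps_n$ for large $n$. Moreover $\|Dv\|_{L^p}\ge\rho_0$, with $\rho_0>0$ independent of the frame.
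\end{proposition}

\begin{proof}
In Case I we would have $|U_n|\le t_0/\lambda_n\to0$, so we are in Case II.

The boundary $\partial\Omega$ is compact and smooth. Hence, along a subsequence, the sets $\Omega_n=(\Omega-y_n)/\eps_n$ converge to a set $H$ which is empty, a half-space or $\R^N$. By this we mean that compact subsets of $H$ eventually lie in $\Omega_n$, and compact subsets of $\R^N\setminus\overline H$ eventually lie outside it. So $v=0$ a.e.\ outside $H$. It follows that $H\ne\emptyset$ and $v\in D_0^{1,p}(H)$.

Fix a ball $B\Subset H$. For $\varphi\in W_0^{1,p}(B)$ we have $\|T_n\varphi\|\le C\|D\varphi\|_{L^p}$, so \eqref{resc} is $o(1)\|D\varphi\|_{L^p}$. The bracket in \eqref{resc} is bounded in $L^1(B)$, and $|b_n|\le C(1+|\xi|^{p-1})$.

If differentiable convex functions on $\R^N$ converge pointwise to a differentiable function, then they converge locally uniformly, and so do their gradients \cite[Theorems 10.8 and 25.7]{Ro}. By \eqref{F}, this applies to $\xi\mapsto\mu_n^{-p}A(\lambda_nt_n,\mu_n\xi)$ for any sequence $(t_n)$. Therefore
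\begin{equation}\label{unif}
B_n(t,\xi):=\mu_n^{-p}A(\lambda_nt,\mu_n\xi)-F(\xi)\to0,\qquad b_n(t,\xi)\to F_\xi(\xi),
\end{equation}
uniformly for $t\in\R$ and bounded $\xi$. By Lemma~\ref{grad}, $DU_n\to Dv$ in measure on $B$. Since $B$ is arbitrary and $\partial H$ is negligible, the convergence holds locally in measure on $\R^N$.

We can now pass to the limit in every term of \eqref{resc} except the one with $\beta_n$. We claim that
\begin{equation}\label{claim}
\beta_n(U_n,DU_n)\to0\quad\text{in $\D'(B)$}.
\end{equation}
Under \eqref{Ha} this is clear, because $|\beta_n(t,\xi)|\le C\mu_n^{q-m_*}(1+|\xi|^q)$.

Assume \eqref{Hb}. Then $\beta_n(t,0)=0$ and
\begin{equation}\label{lip}
|\beta_n(t,\xi)-\beta_n(t,\eta)|\le C(1+|\xi|+|\eta|)^{m_*-1}|\xi-\eta|.
\end{equation}
Also $DU_n\to Dv$ in $L^{m_*}(B)$, since $1<m_*<p$. The key fact is that $\beta_n=\partial_tB_n$. For fixed $\xi$, the functions $\beta_n(U_n,\xi)$ are uniformly bounded and, by \eqref{unif},
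$$
\beta_n(U_n,\xi)\,DU_n=D\big(B_n(U_n,\xi)\big)\to0\quad\text{in $\D'(B)$}.
$$
So every weak$^*$ cluster point $\beta$ of $\beta_n(U_n,\xi)$ satisfies $\beta\,Dv=0$. In other words, $\beta_n(U_n,\xi)\to0$ weakly$^*$ on $B\cap\{Dv\ne0\}$.

It follows that $\beta_n(U_n,Z)\to0$ weakly$^*$ on $B$, for every simple vector field $Z$ that vanishes on $\{Dv=0\}$. Such fields approximate $Dv$ in $L^{m_*}(B)$. By \eqref{lip}, if $\|Dv-Z\|_{L^{m_*}(B)}\le1$, then
$$
\limsup_n\|\beta_n(U_n,DU_n)-\beta_n(U_n,Z)\|_{L^1(B)}\le C\|Dv-Z\|_{L^{m_*}(B)} .
$$
This proves \eqref{claim}, and so $v$ solves \eqref{bub}.

Finally, $F_\xi(\xi)\cdot\xi\ge F(\xi)\ge\nu|\xi|^p$. Testing \eqref{bub} with $v$ gives $\nu\|Dv\|_{L^p}^p\le\kappa\|v\|_{L^{p^*}}^{p^*}$. Hence $\kappa>0$, and the lower bound follows from Sobolev's inequality.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{main2} completed}

We treat Cases I and II together, and we pass to subsequences without mention.

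\smallskip\noindent\emph{Step 1. Extraction of the profiles.}
Start with the frame $(0,1)$ and the weak limit $v_0$ of $(u_n)$. Suppose that we have finitely many pairwise orthogonal frames, with $(T_n^i)^{-1}u_n\rightharpoonup v_i$. Put $\hat r_n=u_n-\sum_iT_n^iv_i$, so that $(T_n^i)^{-1}\hat r_n\rightharpoonup0$ for every $i$.

If $\hat r_n$ does not tend to zero in $L^{p^*}$, Theorem~\ref{soli} gives a frame with $T_n^{-1}\hat r_n\rightharpoonup v\ne0$. This frame is orthogonal to the previous ones. Otherwise the parameters of some $T_n^{-1}T_n^i$ would converge along a subsequence, forcing $v=0$. Hence $T_n^{-1}u_n\rightharpoonup v$.

Since $\|T_n^{-1}u_n\|_{L^p}=\eps_n^{-1}\|u_n\|_{L^p}$, the sequence $(\eps_n)$ is bounded. So either $\eps_n\to0$ or, after dilating $v$, we may take $\eps_n\equiv1$. In the latter case $|y_n|\to\infty$. By Proposition~\ref{unit} or~\ref{conc}, $v$ solves the corresponding limit problem, $\|Dv\|_{L^p}\ge\rho_0$, and the rescaled gradients converge locally in measure.

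Lemma~\ref{split}(i), with $f_n=|Du_n|^p$, bounds the number of such profiles. So the process stops, and then $\hat r_n\to0$ in $L^{p^*}$. We label the profiles as in Theorem~\ref{main2}. By Proposition~\ref{conc}, $l=0$ in Case I and whenever $\kappa=0$.

\smallskip\noindent\emph{Step 2. An admissible approximation.}
For each $i$, choose test functions $\varphi_j^i\to v_i$ as $j\to\infty$, as follows:
\begin{itemize}
\item for $i=0$, in $\D(\Omega)$, converging in $X(\Omega)$;
\item for $1\le i\le k$, in $\D(\R^N)$, converging in $X(\R^N)$;
\item for $i>k$, in $\D(H_i)$, converging in $D^{1,p}(\R^N)$, where $H_i$ is given by Proposition~\ref{conc}.
\end{itemize}
In Case I we choose them uniformly bounded. For fixed $j$, we have $T_n^i\varphi_j^i\in\D(\Omega)$ when $n$ is large. If $i>k$, then $T_n^i\varphi_j^i\to0$ in $L^p$ and, when $m<p$, its gradient tends to zero in $L^m$.

Letting $j=j(n)\to\infty$ slowly, we obtain $w_n:=\sum_iT_n^i\varphi^i_{j(n)}\in\D(\Omega)$ such that
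\begin{equation}\label{w}
w_n-\sum_{i=0}^{k+l}T_n^iv_i\to0\ \text{ in $D^{1,p}$},\qquad
w_n-\sum_{i=0}^{k}T_n^iv_i\to0\ \text{ in $L^p$ and, if $m<p$, in $D^{1,m}$}.
\end{equation}
Consequently
\begin{equation}\label{dom}
\E(w_n)\le C\sum_iP_n^i\rho^i+h_n,\qquad h_n\to0\ \text{ in $L^1$},
\end{equation}
where $\rho^i=\E(v_i)$ for $i\le k$ and $\rho^i=|Dv_i|^p+|v_i|^{p^*}$ for $i>k$.

\smallskip\noindent\emph{Step 3. The remainder tends to zero.}
The sequence $r_n:=u_n-w_n$ is bounded in $X(\Omega)$ and tends to zero in $L^{p^*}$. By \eqref{gtheta} and H\"older's inequality,
\begin{equation}\label{gr}
\int|g(u_n)r_n|\to0 .
\end{equation}
In each frame, $(T_n^i)^{-1}r_n\to0$ and $(T_n^i)^{-1}w_n\to v_i$ locally in measure, together with their gradients. Since $\eps_n^i\le1$,
$$
(P_n^i)^{-1}Q(r_n,w_n)\le Q\big((T_n^i)^{-1}r_n,(T_n^i)^{-1}w_n\big)\to0\quad\text{locally in measure}.
$$
Also $Q(r_n,w_n)\le\E(w_n)$. By \eqref{dom} and Lemma~\ref{split}(ii), $\int Q(r_n,w_n)\to0$.

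In Case I, $(r_n)$ is uniformly bounded and all the frames have unit scale. The same lemma then gives $\int|r_n|\Phi(Dw_n)\to0$. Test the equation of $u_n$ with $\psi(r_n)$, which is bounded in $X(\Omega)\cap L^\infty$ and satisfies $|\psi(r_n)|\le C|r_n|$. By \eqref{pt2} and \eqref{gr}, $\int\Phi(Dr_n)+|r_n|^p\to0$.

In Case II, \eqref{dual} gives $\int|A_s(u_n,Du_n)r_n|\le C\|r_n\|_{L^{p^*}}\to0$. Testing with $r_n$ and using \eqref{pt1} and \eqref{gr}, we reach the same conclusion.

Thus $\|r_n\|\to0$. Together with \eqref{w}, this proves the strong convergences in both theorems.

\smallskip\noindent\emph{Step 4. Splitting of the energy and of the norms.}
By Step 3, $\E(u_n)$ satisfies a bound of the form \eqref{dom}. The energy density
$$
f_n:=A(u_n,Du_n)+V\frac{|u_n|^p}p-G(u_n)
$$
satisfies $|f_n|\le C\E(u_n)$. Moreover $(P_n^i)^{-1}f_n$ converges locally in measure to the density of $\phi(v_0)$, $\phi_\infty(v_i)$ or $I(v_i)$, according as $i=0$, $1\le i\le k$ or $i>k$. In the last case we use \eqref{unif} and the convergence of $g_n$. Lemma~\ref{split}(ii) gives the formula for $c$. Applied to $|u_n|^p$, $|Du_n|^p$ and $|Du_n|^m$, it gives the splitting of the norms. \qed

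\section{Proof of Theorem~\ref{sharp}}

The idea is that very small oscillations on a plateau of a concentrating profile are invisible in the energy, but turn the term $a'(u)|Du|^m/m$ into a source of order one.

Here $0<\gamma\le1$, and $\gamma=1$ exactly when $m=p$. Fix $x_0\in\Omega$. For large $\lambda$, put
$$
\eps=\lambda^{-p/(N-p)},\qquad T_\lambda W=\lambda W((\cdot-x_0)/\eps).
$$
Let $\|\cdot\|_*$ be the dual norm of $D^{1,p}(\R^N)$, and let $W$ be a compactly supported Lipschitz function with $\supp T_\lambda W\subset\Omega$. By \eqref{resc},
\begin{equation}\label{PSE}
|\phi'(T_\lambda W)v|\le\|E_\lambda(W)\|_*\|v\|\qquad\text{for all $v\in\D(\Omega)$},
\end{equation}
where
\begin{align*}
E_\lambda(W):={}&-\dvg\big(|DW|^{p-2}DW+\lambda^{\gamma-1}a(\lambda W)|DW|^{m-2}DW\big)+\frac{\lambda^\gamma}ma'(\lambda W)|DW|^m\\
&+\eps^pV(x_0+\eps\,\cdot)|W|^{p-2}W-\lambda^{1-p^*}g(\lambda W).
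\end{align*}
Recall that $I'(U)=-d\Delta_pU-\kappa|U|^{p^*-2}U$.

\begin{lemma}\label{plateau}
Let $\tau,s_0\in\R$, $\varsigma\in\{-1,1\}$ and $\lambda_n\to\infty$. Put $s_n=\tau\lambda_n+s_0$ and assume that $\varsigma\lambda_n^\gamma a'(s_n)\to+\infty$. Let $U\in C_c^1(\R^N)$ be such that $Z:=|DU|^{m-2}DU$ is Lipschitz. Let $0\le\chi\in\D(\R^N)$, with $U=\tau$ near $\supp\chi$. Then there are functions $W_n\to U$ in $W^{1,\infty}$, supported in a fixed ball, such that
$$
\|E_{\lambda_n}(W_n)-I'(U)-\varsigma\chi^m\|_*\to0,\qquad\phi(T_{\lambda_n}W_n)\to I(U).
$$
\end{lemma}

\begin{proof}
Let $\zeta\in\D(\R^N)$ equal $1$ near $\supp U\cup\supp\chi$, and let $\Lambda(t)=\operatorname{dist}(t,\mathbb Z)$. Define
$$
W_n:=U+\frac{s_0}{\lambda_n}\zeta+\theta_n\varrho_n\,\chi(x)\,\Lambda\Big(\frac{x_1}{\varrho_n}\Big),\qquad \theta_n:=\Big(\frac{m}{\lambda_n^\gamma|a'(s_n)|}\Big)^{1/m}\to0 .
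$$
Here $\varrho_n\in(0,1/n)$ is so small that $|a'(s)/a'(s_n)-1|\le1/n$ whenever $|s-s_n|\le\lambda_n\theta_n\varrho_n\|\chi\|_{L^\infty}$. Clearly $W_n\to U$ in $W^{1,\infty}$.

A.e.\ on $\{U=0\}$ we have $DU=0$, hence $Z=0$ and $\dvg Z=0$. On $\{U\ne0\}$ we have $|\lambda_nW_n|\to\infty$. Therefore the field under the divergence in $E_{\lambda_n}(W_n)$ converges boundedly a.e.\ to $d|DU|^{p-2}DU$. The sum of the last two terms of $E_{\lambda_n}(W_n)$ converges uniformly to $-\kappa|U|^{p^*-2}U$. The same observations give the convergence of the energy.

It remains to treat the term with $a'$. On $\supp\chi$ we have $|DW_n|=\theta_n(\chi+O(\varrho_n))$ and $a'(\lambda_nW_n)=(1+o(1))a'(s_n)$. On $\supp D\zeta$ the term is $O(\lambda_n^{\gamma-m})=o(1)$. Hence, uniformly,
$$
\frac{\lambda_n^\gamma}ma'(\lambda_nW_n)|DW_n|^m=\varsigma\chi^m+\frac1mZ\cdot D\alpha_n+o(1),\qquad \alpha_n:=\lambda_n^{\gamma-1}\big(a(\lambda_nU+s_0)-a_\infty\big).
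$$
The functions $\alpha_n$ are uniformly bounded and tend to zero on $\{U\ne0\}$. So $\alpha_nZ$ and $\alpha_n\dvg Z$ tend to zero boundedly a.e. All supports lie in a fixed ball, and thus
$$
Z\cdot D\alpha_n=\dvg(\alpha_nZ)-\alpha_n\dvg Z\to0\quad\text{in the norm $\|\cdot\|_*$}.\qedhere
$$
\end{proof}

\noindent\emph{Step 1. Choice of the profile.}
In each case we find data as in Lemma~\ref{plateau} and a radial $U_*\in D^{1,p}(\R^N)$ such that
\begin{equation}\label{Ustar}
I(U_*)=c,\qquad I'(U_*)+\varsigma\mathfrak m=0 .
\end{equation}
Here $\mathfrak m$ is a positive combination of the surface measures of one or two spheres on which $U_*=\tau$.

In case (i), after changing $u$ into $-u$ if necessary, there are $\lambda_n\to+\infty$ with $\lambda_n^\gamma a'(\lambda_n)\to-\infty$. Take $\tau=1$, $s_0=0$, $\varsigma=-1$ and
$$
U_*(x)=\min\Big\{1,\big(\rho/|x|\big)^{\frac{N-p}{p-1}}\Big\}.
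$$
Then $-\Delta_pU_*$ is a positive multiple of the surface measure of $\{|x|=\rho\}$. The energy $I(U_*)$ is a positive constant times $\rho^{N-p}$, so it equals $c$ for a suitable $\rho$.

In case (ii), choose $s_0$ with $a'(s_0)\neq0$. Take $\tau=0$, $\varsigma=\operatorname{sgn}a'(s_0)$ and any $\lambda_n\to\infty$. We use the radial solutions in annuli, as in Kazdan and Warner \cite{KW}. For $\rho>1$, let $S(\rho)$ be the infimum of $\|DW\|_{L^p}^p/\|W\|_{L^{p^*}}^p$ over the nonzero radial functions in $W_0^{1,p}(\{1<|x|<\rho\})$. It is attained, because these functions embed compactly in $L^\infty$. A multiple $W\ge0$ of a minimizer satisfies
$$
-d\,(r^{N-1}|W'|^{p-2}W')'=\kappa r^{N-1}W^{p^*-1}\ \text{ in $(1,\rho)$},\qquad I(W)=\frac1N(dS(\rho))^{N/p}\kappa^{1-N/p}.
$$
As $r^{N-1}|W'|^{p-2}W'$ is nonincreasing, we have $W'(1)>0>W'(\rho)$ and $W>0$ in $(1,\rho)$. The extension of $W$ by zero thus satisfies $I'(W)=-\mathfrak m$, where $\mathfrak m$ has density $d|W'|^{p-1}>0$ on the two boundary spheres. We take $U_*=\varsigma W$.

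An affine change of the variable $r$ shows that $S(\rho)$ is continuous. The one-dimensional Sobolev inequality gives $S(\rho)\to\infty$ as $\rho\to1$. Also $S(\rho)\to S$ as $\rho\to\infty$, because the Sobolev extremals are radial and can be approximated by radial functions supported in annuli. So $I(U_*)=c$ for a suitable $\rho$.

\smallskip\noindent\emph{Step 2. The Palais--Smale sequence.}
Let $J=(\rho,\infty)$ in case (i) and $J=(1,\rho)$ in case (ii), and let $m'=m/(m-1)$. Choose Lipschitz functions $z_j$, compactly supported in $J$, with
$$
|z_j|^{m'-2}z_j\to U_*'\quad\text{in $L^p(J,r^{N-1}dr)$}.
$$
Since $p<N$, the convergence also holds in $L^1(J,dr)$. After multiplying the negative part of $z_j$ by a factor tending to $1$, we may assume that $\int_J|z_j|^{m'-2}z_j=\int_JU_*'$. Put
$$
U_j(x):=-\int_{|x|}^\infty|z_j|^{m'-2}z_j\,dr .
$$
Then $U_j\in C_c^1(\R^N)$, $U_j\to U_*$ in $D^{1,p}$, and $U_j=\tau$ near $\supp\mathfrak m$. The field $|DU_j|^{m-2}DU_j=z_j(|x|)x/|x|$ is Lipschitz.

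Next choose radial functions $0\le\chi_j\in\D(\R^N)$, supported in shells of width $\delta_j\to0$ around the spheres, so thin that $U_j=\tau$ near $\supp\chi_j$. Normalize them so that $\chi_j^m$ has the same mass as $\mathfrak m$ near each sphere. Integration along rays gives $\|\chi_j^m-\mathfrak m\|_*\le C\delta_j^{1/p'}$. By \eqref{Ustar} and the continuity of $I$ and $I'$,
$$
\|I'(U_j)+\varsigma\chi_j^m\|_*\to0,\qquad I(U_j)\to c .
$$

Apply Lemma~\ref{plateau} to $(U_j,\chi_j)$, and set $u_j:=T_{\lambda_n}W_n$ with $n=n(j)$ sufficiently large. We obtain Lipschitz functions, with supports shrinking to $x_0$, such that
$$
T_{\lambda_{n(j)}}^{-1}u_j\to U_*\ \text{ in $D^{1,p}$},\qquad\|u_j\|_{L^p}\to0,\qquad\phi(u_j)\to c,\qquad\|E_{\lambda_{n(j)}}(W_{n(j)})\|_*\to0 .
$$
The sequence $(u_j)$ is bounded in $X(\Omega)$ by H\"older's inequality. By \eqref{PSE}, it is a Palais--Smale sequence at level $c$.

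\smallskip\noindent\emph{Step 3. There is no decomposition.}
In case (i), suppose that a subsequence decomposes as in Theorem~\ref{main}. Since $\|u_j\|_{L^p}\to0$, all the $v_i$ vanish, and so $\|u_j\|\to0$. This contradicts $\|Du_j\|_{L^p}\to\|DU_*\|_{L^p}>0$.

In case (ii), suppose that a subsequence decomposes as in Theorem~\ref{main2}. As $U_*\ne0$, the frame of $T_{\lambda_{n(j)}}$ is not orthogonal to all the frames of the decomposition. Along a subsequence, its parameters relative to one of them converge. That frame has $i>k$, and ours is orthogonal to all the others. Hence $U_*$ is obtained from $v_i$ by a translation and a dilation, so it solves \eqref{bub} for some $H$. The set $H$ is convex and contains the annulus $\{1<|x|<\rho\}$, so it contains the unit sphere. But $I'(U_*)=-\varsigma\mathfrak m$ does not vanish on that sphere, a contradiction. \qed

\section{Proof of Corollary~\ref{cor}}

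If $m\le m_*$, then $m<p$, and the integrand \eqref{model} satisfies \eqref{F} and \eqref{Hb}. So (i) follows from Theorem~\ref{main2}.

If $a$ is constant, then \eqref{F} holds, and \eqref{Ha} holds with $q=0$. So (iii) follows from Theorems~\ref{main2} and~\ref{sharp}(ii).

The negative part of (ii) is Theorem~\ref{sharp}(i). For the positive part we check \eqref{S}. We have
$$
A_\xi\cdot\xi+sA_s\ge|\xi|^p-\frac1m(sa'(s))^-|\xi|^m,
$$
and $\ell\ge0$ means that $(sa'(s))^-=o(|s|^{1-\gamma})$ as $|s|\to\infty$. If $m=p$, then $\gamma=1$ and \eqref{S} holds with $\omega=0$. If $m<p$, then $(1-\gamma)p/(p-m)=p^*$, and Young's inequality bounds the last term by $\frac12|\xi|^p+o(|s|^{p^*})$. In both cases Theorem~\ref{main} applies. \qed

\begin{thebibliography}{99}

\bibitem{ACG} C.~A. Antonini, G. Ciraolo, M. Gatti, On the anisotropic critical $p$-Laplace equation: classification, decomposition, and stability results, arXiv:2604.13758.

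\bibitem{AG} G. Arioli, F. Gazzola, Quasilinear elliptic equations at critical growth, \emph{NoDEA} \textbf{5} (1998), 83--97.

\bibitem{BC} V. Benci, G. Cerami, Positive solutions of some nonlinear elliptic problems in exterior domains, \emph{Arch. Rational Mech. Anal.} \textbf{99} (1987), 283--300.

\bibitem{BM} L. Boccardo, F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, \emph{Nonlinear Anal.} \textbf{19} (1992), 581--597.

\bibitem{BMP} L. Boccardo, F. Murat, J.-P. Puel, Existence of bounded solutions for nonlinear elliptic unilateral problems, \emph{Ann. Mat. Pura Appl.} \textbf{152} (1988), 183--196.

\bibitem{BL} H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} \textbf{88} (1983), 486--490.

\bibitem{CP} A.~M. Candela, G. Palmieri, Infinitely many solutions of some nonlinear variational equations, \emph{Calc. Var. Partial Differential Equations} \textbf{34} (2009), 495--530.

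\bibitem{CD} A. Canino, M. Degiovanni, Nonsmooth critical point theory and quasilinear elliptic equations, in: \emph{Topological Methods in Differential Equations and Inclusions}, Kluwer, 1995, 1--50.

\bibitem{Ch} E. Chernysh, A Struwe-type decomposition result for weighted critical $p$-Laplace equations, arXiv:2410.14861.

\bibitem{CG} M. Conti, F. Gazzola, Positive entire solutions of quasilinear elliptic problems via nonsmooth critical point theory, \emph{Topol. Methods Nonlinear Anal.} \textbf{8} (1996), 275--294.

\bibitem{DM} G. Dal Maso, F. Murat, Almost everywhere convergence of gradients of solutions to nonlinear elliptic systems, \emph{Nonlinear Anal.} \textbf{31} (1998), 405--412.

\bibitem{KW} J.~L. Kazdan, F.~W. Warner, Remarks on some quasilinear elliptic equations, \emph{Comm. Pure Appl. Math.} \textbf{28} (1975), 567--597.

\bibitem{Me} C. Mercuri, Unique continuation, nonexistence and bubbling for the critical $p$-Laplace equation in the plane, arXiv:2609.34204; part II, arXiv:2611.06694.

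\bibitem{MS} C. Mercuri, M. Squassina, Global compactness for a class of quasi-linear elliptic problems, \emph{Manuscripta Math.} \textbf{140} (2013), 119--144. Statement numbers refer to arXiv:1107.4046.

\bibitem{MW} C. Mercuri, M. Willem, A global compactness result for the $p$-Laplacian involving critical nonlinearities, \emph{Discrete Contin. Dyn. Syst.} \textbf{28} (2010), 469--493.

\bibitem{PP} G. Palatucci, A. Pisante, A global compactness type result for Palais--Smale sequences in fractional Sobolev spaces, arXiv:1412.8392.

\bibitem{Ro} R.~T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{So} S. Solimini, A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{12} (1995), 319--337.

\bibitem{Sq} M. Squassina, On the existence of positive entire solutions of nonlinear elliptic equations, \emph{Topol. Methods Nonlinear Anal.} \textbf{17} (2001), 23--39.

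\bibitem{St} M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, \emph{Math. Z.} \textbf{187} (1984), 511--517.

\end{thebibliography}

\end{document}
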